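\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\qb}{\overline{\mathbb{Q}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title[Sierpinski fractals in higher dimensions]{Orthogonality and spectra for Sierpinski fractals in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_{p,d}$ be the invariant measure of the affine iterated function system with scaling matrix $pI_d$ and digits $0,e_1,\dots,e_d$. Dutkay and Jorgensen decided when it is spectral for $d\le3$, and the case $d=4$ follows from recent work of Wang and Tang. We settle all $d\le 9$: the measure is spectral if and only if there is a complex Hadamard matrix of order $d+1$ whose entries are $p$-th roots of unity. We prove the same equivalence for three infinite families of pairs $(p,d)$. In particular, the classical Sierpinski gasket ($p=2$) is not spectral in dimensions $5,9,13,\dots$, so Hadamard's conjecture would complete the classification for $p=2$ in every dimension. For all $p$ and $d$, we also determine when $L^2(\mu_{p,d})$ contains infinitely many orthogonal exponentials.
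\end{abstract}

\maketitle\tableofcontents

\section{Introduction}\label{intro}

A probability measure $\mu$ on $\br^d$ is \emph{spectral} if $L^2(\mu)$ has an orthonormal basis (ONB) of exponentials $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$, $\lambda\in\Lambda$. The set $\Lambda$ is then a \emph{spectrum}. The notion goes back to Fuglede's problem for domains \cite{Fug74}, and Jorgensen and Pedersen \cite{JoPe98} found the first fractal examples. We study it for the Sierpinski measure $\mu_{p,d}$. This is the equal-weight invariant measure of the maps $x\mapsto(x+b)/p$, where $p\ge2$ is an integer and $b$ runs through the $N=d+1$ vertices of a simplex in $\br^d$.

Dutkay and Jorgensen \cite[Theorem 5.1]{DuJo07} proved that $\mu_{p,1}$ and $\mu_{p,3}$ are spectral exactly for even $p$, and that $\mu_{p,2}$ is spectral exactly when $3\mid p$. Their negative results come from an explicit description of the zeroes of the mask polynomial and of the orbits of these zeroes. In higher dimensions the zero set is a large variety, and most of its points are irrational.

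The closest later work is that of Wang and Tang \cite{WaTa26}, on general integral self-affine measures. Let $W(p)$ be the set of sums of prime divisors of $p$, with repetitions allowed. Their theorems show that $\mu_{p,d}$ is not spectral if $N\notin W(p)$, or if $N\le6$ and $\gcd(N,p)=1$. This settles $d=4$. They also show that $\mu_{6,6}$ is spectral. These criteria do not apply when $N$ and $p$ are both even. For instance, they leave open the classical gasket $\mu_{2,5}$.

{\bf The Hadamard matrix problem.} By a theorem of Dutkay, Haussermann and Lai \cite{DHL19}, $\mu_{p,d}$ is spectral whenever there is a Butson matrix $BH(N,p)$, that is, an $N\times N$ matrix of $p$-th roots of unity with orthogonal rows. The natural question is whether the converse holds. The difficulty is that a spectrum need not be rational, and its orthogonality relations may be spread over infinitely many scales.

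Theorem \ref{thlow} proves the converse for all $p$ when $d\le9$, and lists the resulting values of $p$. Theorem \ref{thhigh} proves it in three infinite families. One consequence is that $\mu_{2,d}$ can be spectral only if $d=1$ or $d\equiv3\pmod4$. We do not prove the converse for all pairs $(p,d)$; see Section \ref{conc}.

Two general results lie behind these theorems. Theorem \ref{thfin} shows that every orthogonal family of exponentials is finite when $N\notin W(p)$. This gives, for scalar matrices and arbitrary digits, the finiteness part of a conjecture of Li \cite{Li08}. Wang and Tang disproved that part for a Jordan block and proved it under a dimension condition on the zero set. Theorem \ref{thint} gives a condition under which a spectrum is asymptotically integral at fine scales. As in \cite{WaTa26}, we work on the space of digit sequences and test frequencies against functions of a few digits. The first case in the proof of Theorem \ref{thfin} also uses a polynomial device that appears there.

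\section{Affine iterated function systems}\label{affi}

This section fixes notation, recalls the results we quote, and writes the exponentials as infinite tensor products.

By an affine change of variable \cite[Lemma 4.2]{DuJo07}, we may take the digits to be $b_0=0$ and the standard basis vectors $b_1,\dots,b_d$. Then $\mu=\mu_{p,d}$ is the law of $\sum_{k\ge1}p^{-k}b_{\omega_k}$, where the $\omega_k$ are independent and uniform on $\{0,\dots,d\}$. The $j$-th coordinate of this sum almost surely determines the set $\{k:\omega_k=j\}$. We therefore identify $L^2(\mu)$ with the $L^2$-space of the sequences $\omega$.

Give $\bc^N$ the inner product $\ip{u}{u'}=\frac1N\sum_{j=0}^du_j\overline{u'_j}$, and let $\one=(1,\dots,1)$. Products and powers of vectors are taken coordinatewise. Write $e(t)=e^{2\pi it}$. For $x\in\br^d$ put $x_0=0$ and
$$v(x)=(e(x_0),\dots,e(x_d)),\qquad v_k(x)=v(x/p^k),\qquad m(x)=\ip{v(x)}{\one}.$$
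Then $v_{k-1}(x)=v_k(x)^p$, and
\begin{equation}\label{eqprod}
e_\lambda=\bigotimes_{k\ge1}v_k(\lambda),\qquad \ip{e_\lambda}{e_\gamma}=\prod_{k\ge1}m\bigl((\lambda-\gamma)/p^k\bigr).
\end{equation}
The set of \emph{zero levels} of $x$ is $Z(x)=\{k\ge1:m(x/p^k)=0\}$. Thus $e_\lambda\perp e_\gamma$ if and only if $Z(\lambda-\gamma)\ne\emptyset$. We call a set of frequencies \emph{orthogonal} if its exponentials are mutually orthogonal.

\begin{lemma}[\cite{DHL19}]\label{lemsuf}
If a $BH(N,p)$ exists, then $\mu_{p,d}$ is spectral.
\end{lemma}

Indeed, normalize the first row and column of the matrix to be $\one$. Its rows are then $v(l/p)$, $l\in L$, with $0\in L\subset\bz^d$. So $(pI_d,\{b_j\},L)$ is an integer Hadamard triple, and the main theorem of \cite{DHL19} says that every such triple generates a spectral measure.

Let $U_p$ be the group of roots of unity whose order divides a power of $p$. For a prime $\ell$, an \emph{$\ell$-cycle} is a rotated copy of the set of $\ell$-th roots of unity. A vanishing sum is \emph{minimal} if no nonempty proper subsum vanishes.

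\begin{lemma}[Lam and Leung \cite{LaLe00}]\label{lemll}
The number of terms in a vanishing sum of elements of $U_p$ belongs to $W(p)$. If a minimal such sum is not an $\ell$-cycle for a prime $\ell\mid p$, then $p$ has at least three prime divisors, and the sum has at least $(p_1-1)(p_2-1)+p_3-1$ terms. Here $p_1<p_2<p_3$ are the smallest prime divisors of $p$.
\end{lemma}

For a finite $S\subset\bn$, let $H_S$ be the space of functions of $(\omega_k)_{k\in S}$. Define $C^S_\lambda:L^2(\mu)\to H_S$ by multiplying by $\prod_{k\notin S}\overline{v_k(\lambda)_{\omega_k}}$ and integrating over the digits outside $S$. Then
\begin{equation}\label{eqcontr}
C_\lambda^Se_\gamma=\prod_{k\notin S}m\bigl((\gamma-\lambda)/p^k\bigr)\bigotimes_{k\in S}v_k(\gamma),
\end{equation}
which is zero unless $Z(\gamma-\lambda)\subset S$.

\begin{lemma}\label{lempar}
If $\Lambda$ is a spectrum, then $\sum_{\lambda\in\Lambda}\|C_\lambda^Sf\|^2=N^{|S|}\|f\|^2$ for all $f\in L^2(\mu)$.
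\end{lemma}

\begin{proof}
Let $\chi$ run through the characters of $(\bz/N\bz)^S$. For each $\lambda$, the functions $\chi\bigotimes_{k\in S}v_k(\lambda)$ form an ONB of $H_S$. The coefficients of $C^S_\lambda f$ in this basis are $\ip{f\overline\chi}{e_\lambda}$. Apply Parseval's identity to each $f\overline\chi$.
\end{proof}

We always translate a spectrum $\Lambda$ so that $0\in\Lambda$. For $\lambda\in\Lambda$, define the weight
$$w_n(\lambda)=\prod_{k\ne n}|m(\lambda/p^k)|^2.$$
For $\lambda\neq0$, it is positive exactly when $Z(\lambda)=\{n\}$. Write $w_n(E)=\sum_{\lambda\in E}w_n(\lambda)$. Lemma \ref{lempar} with $f=1$ and $S=\{n\}$ gives
\begin{equation}\label{eqmass}
w_n(\Lambda)=N,\qquad w_n(0)=1.
\end{equation}

\section{Non-spectral measures}\label{non}

In this section we decide when an infinite orthogonal set exists. The sufficiency of the condition below is essentially in \cite[Section 5]{DuJo07}.

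\begin{theorem}\label{thfin}
The measure $\mu_{p,d}$ has an infinite orthogonal set if and only if $N\in W(p)$.
\end{theorem}

For $y\in(\qb^*)^s$, let $h(y)$ be the sum of the absolute logarithmic Weil heights of the coordinates. It is subadditive, and $h(y^k)=|k|h(y)$. We use the following form of a theorem of Evertse, Schlickewei and Schmidt \cite[Theorem 2.1]{ESS02}. For $n\ge2$ there is $\eta_n>0$ with this property. If $\Gamma\subset(\qb^*)^n$ is a group of rank at most $r$, then the solutions of $y_1+\dots+y_n=1$ of the form $y=xz$, with $x\in\Gamma$ and $h(z)\le\eta_n$, lie in a union of proper linear subspaces whose number is bounded in terms of $n$ and $r$.

\begin{lemma}\label{lemess}
For $s\ge2$ and $r\ge0$ there are $\eta=\eta(s)>0$ and $C=C(s,r)$ such that the following holds. Let $c\in(\qb^*)^s$, and let $\Gamma\subset(\qb^*)^s$ be a group of rank at most $r$. Up to proportionality, there are at most $C$ vectors $y=xz$, with $x\in\Gamma$ and $h(z)\le\eta$, for which $\sum_ac_ay_a$ is a minimal vanishing sum.
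\end{lemma}

\begin{proof}
We use induction on $s$. The case $s=2$ is clear. For $s\ge3$, apply the quoted theorem to $(-c_ay_a/c_sy_s)_{a<s}$, using a group of rank at most $r+1$. Each solution satisfies one of boundedly many nontrivial linear relations among $y_1,\dots,y_{s-1}$. Apply the induction hypothesis to a minimal vanishing subsum of that relation. It follows that some ratio $y_a/y_{a'}$, $a\neq a'$, belongs to a set of bounded size.

Fix $a$, $a'$ and this ratio, and merge the two corresponding terms of the original sum. The result is a minimal vanishing sum of $s-1$ terms with fixed nonzero coefficients. The induction hypothesis applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thfin}]
If $N\in W(p)$, a union of prime cycles gives $x$ with $px\in\bz^d$ and $m(x)=0$. Then $\{p^nx:n\ge1\}$ is orthogonal.

Conversely, suppose that $\lambda_1,\lambda_2,\dots$ is orthogonal and $N\notin W(p)$. For $i<j$, choose $n(i,j)\in Z(\lambda_j-\lambda_i)$. Partition $\{0,\dots,d\}$ so that the coordinates of $v_{n(i,j)}(\lambda_j-\lambda_i)$ form a minimal vanishing sum on each block. By Ramsey's theorem, we may assume that the partition is the same for all pairs. Some block has size $s\notin W(p)$.

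Restrict $v(\lambda_i)$ and $v_{n(i,j)}(\lambda_j-\lambda_i)$ to this block, and divide each by its first coordinate. We obtain $g_i,y_{ij}\in(\bc^*)^{s-1}$ such that
\begin{equation}\label{equnit}
y_{ij}^{\,p^{n(i,j)}}=g_j/g_i,\qquad L(y_{ij})=0,\qquad\text{where }L(y)=1+y_1+\dots+y_{s-1}.
\end{equation}
Call $y$ \emph{minimal} if $L(y)$ is a minimal vanishing sum; all the $y_{ij}$ are minimal. By Lemma \ref{lemll}, $L$ has no zero in $U_p^{s-1}$. Hence the $g_i$ are distinct.

By Lemma \ref{lemess} with trivial $\Gamma$, only finitely many minimal algebraic $y$ have $h(y)\le\eta$. Those of height zero are torsion points, and so generate a finite group $Y$. Moreover, there is $\eta'>0$ such that every minimal $y$ with $h(y)<\eta'$ lies in $Y$. Passing to a subsequence, we may assume that $g_i/g_j\notin Y$ for $i\ne j$.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\bn$. Let $I$ be the set of $i$ for which $n(i,\cdot)$ has a constant value $n_i$ on some member of $\mathcal U$.

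\emph{Case 1: $I\in\mathcal U$.} For $i\in I$, let $Q_i(g)$ be the product of $L(y)$ over all $y$ with $y^{p^{n_i}}=g/g_i$. This is a polynomial in $g$, and $Q_i(g_i)\ne0$. By \eqref{equnit}, $Q_i(g_j)=0$ for $\mathcal U$-almost all $j$. Finitely many of the $Q_i$ generate the ideal generated by all of them. These finitely many vanish at $g_j$ for some $j\in I$. Then $Q_j(g_j)=0$, a contradiction.

\emph{Case 2: $I\notin\mathcal U$.} Choose a set $I_0$ of $C(s,1)+1$ indices outside $I$. For every $M$ there is $j>\max I_0$ such that $n_i:=n(i,j)\ge M$ for all $i\in I_0$. We first specialize to algebraic numbers, keeping the heights of the $g_i$, $i\in I_0$, bounded independently of $j$.

Let $A_0$ be the $\qb$-algebra generated by the coordinates of these $g_i$. By Noether normalization, it is integral over a polynomial ring $\qb[t_1,\dots,t_k]$. Form $A\supset A_0$ by adjoining the coordinates of $g_j$ and of the $y_{ij}$, $i\in I_0$. Also adjoin the inverses of finitely many nonzero elements, chosen to express that all coordinates are nonzero, that the $y_{ij}$ are minimal, and that $g_i/g_{i'}\notin Y$ for distinct $i,i'\in I_0$.

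There is a nonzero polynomial $f$ such that each specialization of $t$ in $\qb^k$ with $f(t)\ne0$ extends to a homomorphism $A\to\qb$ \cite[Proposition 5.23]{AtMa69}. Choose the $t_a$ to be roots of unity. The coordinates of the $g_i$, $i\in I_0$, satisfy fixed monic equations over $\qb[t]$. So their images satisfy $h(g_i)\le H$, with $H$ independent of $j$ and $M$. We keep the same names for all the images.

Let $\Gamma$ be the division group of the group generated by $g_j$; its rank is at most one. By \eqref{equnit}, $y_{ij}=x_iz_i$ with $x_i\in\Gamma$ and $h(z_i)\le H/p^M$. For large $M$, Lemma \ref{lemess} gives distinct $i,i'\in I_0$ with $y_{ij}=y_{i'j}=:y$. Therefore
$$g_i/g_{i'}=y^{\,p^{n_{i'}}-p^{n_i}}.$$
The exponent is nonzero, so its absolute value is at least $p^M$. Hence $h(y)\le2H/p^M<\eta'$ for large $M$. Then $y\in Y$ and $g_i/g_{i'}\in Y$, a contradiction.
\end{proof}

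\begin{corollary}
Let $\nu$ be the equal-weight invariant measure for the matrix $pI_n$ and any $N\geq2$ digits $c_0,\dots,c_d\in\br^n$. If $N\notin W(p)$, then every orthogonal family of exponentials in $L^2(\nu)$ is finite.
\end{corollary}

\begin{proof}
The map $\lambda\mapsto(\lambda\cdot(c_j-c_0))_{j=1}^d$ sends orthogonal sets for $\nu$ injectively to orthogonal sets for $\mu_{p,d}$.
\end{proof}

\section{Integer frequencies}\label{inte}

Here we show that, under an arithmetic condition, the weights $w_n$ concentrate on $\bz^d$. We then show how such concentration produces orthogonal triples of vectors in $\bc^N$. Throughout the section, $\Lambda\ni0$ is a spectrum for $\mu_{p,d}$, and $P_F$ is the projection onto the closed span of $\{e_\gamma:\gamma\in F\}$.

For a partition $\pi$ of $\{0,\dots,d\}$, let $E_\pi$ be the subspace of all $x\in\br^d$ for which $(x_0,\dots,x_d)$ is constant on each block. The span of $v_k(x+E_\pi)$ is the span of the vectors $1_Jv_k(x)$, $J\in\pi$.

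\begin{definition}
The pair $(p,d)$ is \emph{rigid} if $E_\pi$ contains no infinite orthogonal set whenever all block sizes of $\pi$ belong to $W(p)$.
\end{definition}

\begin{theorem}\label{thint}
If $(p,d)$ is rigid, then $\varepsilon_n:=w_n(\Lambda\setminus\bz^d)$ tends to $0$.
\end{theorem}

\begin{proof}
Suppose that $\varepsilon_n\ge c>0$ for infinitely many $n$, and consider only these $n$. Write $H_K=H_{\{1,\dots,K\}}$ and $V_K(\gamma)=v_1(\gamma)\otimes\dots\otimes v_K(\gamma)$.

\emph{Step 1: an exact spanning relation.} Let $n>K$ and $S=\{1,\dots,K,n\}$. Let $F\subset\Lambda$ be finite, and let $w_n(\lambda)>0$. For $f\in H_K$ we have $C^S_\lambda f=a_\lambda f$, where the scalar $a_\lambda$ satisfies $|a_\lambda|^2\ge w_n(\lambda)$. Define $Rf\in H_K$ by integrating $a_\lambda^{-1}C^S_\lambda P_Ff$ over $\omega_n$. By \eqref{eqprod} and \eqref{eqcontr},
\begin{equation}\label{eqR}
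Rf=\sum_{\gamma\in F}\rho_\gamma\ip{f}{V_K(\gamma)}V_K(\gamma),\qquad \rho_\gamma=0\text{ unless }Z(\gamma-\lambda)\subset S.
\end{equation}
Also $w_n(\lambda)\|f-Rf\|^2\le\|C_\lambda^S(f-P_Ff)\|^2$. Sum this over $\lambda$ and over an ONB $(f_a)$ of $H_K$. Lemma \ref{lempar} gives
$$\sum_{\lambda}w_n(\lambda)\|I-R\|^2\le N^{K+1}\sum_a\|f_a-P_Ff_a\|^2 .$$
The right side is independent of $n$, and tends to $0$ as $F$ exhausts $\Lambda$.

For $K,i\ge1$ we can therefore choose a finite set $F_{K,i}$ such that, for every $n>K$, the $\lambda$ with $\|I-R\|>1/i$ have total weight less than $c2^{-K-i}$. Since these bounds sum to $c$, there is $\lambda^{(n)}\in\Lambda\setminus\bz^d$ with $Z(\lambda^{(n)})=\{n\}$ and
$$\|I-R\|\le1/i\qquad\text{for all $K<n$ and all $i$, with }F=F_{K,i}.$$
The $\lambda^{(n)}$ are distinct. Pass to a subsequence along which the sets
$$\{\gamma\in\Lambda:V_K(\gamma)\perp V_K(\lambda^{(n)})\}\quad(K\ge1),\qquad\{\gamma\in\Lambda:v_n(\gamma)\perp v_n(\lambda^{(n)})\}$$
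converge pointwise, to $A_K$ and $T$ respectively. Note that $0\in T$.

Fix $K$ and $i$. For large $n$, each $\gamma\in F_{K,i}$ differs from $\lambda^{(n)}$. If $\rho_\gamma\ne0$, then $Z(\gamma-\lambda^{(n)})$ is a nonempty subset of $S$, so $\gamma\in A_K\cup T$. By \eqref{eqR}, every $f\perp V_K(A_K)$ lies within $\|f\|/i$ of $\spn V_K(T)$. Letting $i\to\infty$ gives
$$V_K(A_K)^\perp\subset\spn V_K(T).$$
Finitely many elements of $A_K$ suffice to span $\spn V_K(A_K)$. Hence $V_K(\lambda^{(n)})\perp V_K(A_K)$ for large $n$. We conclude that, for every $K$,
\begin{equation}\label{eqspan}
V_K(\lambda^{(n)})\in\spn V_K(T)\qquad\text{for all large }n.
\end{equation}

\emph{Step 2: the shape of $T$.} Choose $\gamma_1,\dots,\gamma_r\in T$, with $r$ maximal, such that
$$\Theta(t)=v(t\gamma_1)\wedge\dots\wedge v(t\gamma_r)$$
is not identically zero in $t\in\br$. Let $\widehat T$ be the set of $x\in\br^d$ with $\Theta(t)\wedge v(tx)\equiv0$. By maximality, $T\subset\widehat T$. Since $\Theta$ is entire, $\Theta(p^{-n})\ne0$ for large $n$. Then $v_n(\widehat T)$ lies in the span of the $v_n(\gamma_i)$, so
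\begin{equation}\label{eqhat}
v_n(\widehat T)\perp v_n(\lambda^{(n)})\qquad\text{for all large }n.
\end{equation}

The coordinates of $\Theta(t)$ are linear combinations of the functions $e(t\phi)$, with $\phi$ in a finite set $\Phi\subset\br$. Given $x\in\widehat T$, join $j$ and $j'$ when $x_j-x_{j'}\in\Phi-\Phi$. Let $\pi$ be the partition into connected components. In the identity
$$\sum_{J\in\pi}\Theta(t)\wedge\bigl(1_Jv(tx)\bigr)\equiv0,$$
different blocks contribute disjoint sets of frequencies. So each summand vanishes, and $x+E_\pi\subset\widehat T$. The differences $x_j-x_{j'}$ within a block are sums of at most $d$ elements of $\Phi-\Phi$. Hence only finitely many subspaces $x+E_\pi$ arise.

Consequently $T\subset T_0\cup B_1\cup\dots\cup B_s$. Here $T_0\subset T$ is finite, and each $B_i\subset\widehat T$ is a translate of some $E_\pi$ containing infinitely many points of $\Lambda$.

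\emph{Step 3: the contradiction.} Let $n$ be large. Suppose that $\lambda^{(n)}=x+z$, with $z\in\bz^d$ and $B_i=x+E_\pi$. By \eqref{eqhat}, $v_n(\lambda^{(n)})\perp1_Jv_n(x)$ for every $J\in\pi$. That is, $\sum_{j\in J}e(z_j/p^n)=0$. By Lemma \ref{lemll}, all block sizes belong to $W(p)$, contrary to rigidity. Therefore $\lambda^{(n)}\notin B_i+\bz^d$, and so
$$v_k(\lambda^{(n)})\notin\spn v_k(B_i)\qquad(k\ge1).$$

Choose $K_0$ so that every nonzero $\gamma\in T_0$ has a zero level at most $K_0$. Let $n>K_0$. For $\gamma\in T_0$ we have $\lambda^{(n)}\notin\gamma+p^{K_0}\bz^d$. If $\gamma\ne0$ this follows from $Z(\lambda^{(n)})=\{n\}$, and if $\gamma=0$ it follows from $\lambda^{(n)}\notin\bz^d$. Thus $v_k(\lambda^{(n)})$ is not proportional to $v_k(\gamma)$ for any $k\ge K_0$.

Put $K=K_0+s+|T_0|$. Assign a different level $k\in(K_0,K]$ to each $B_i$ and to each point of $T_0$. At that level, choose $u_k\in\bc^N$ orthogonal to the image of the assigned set under $v_k$, but not to $v_k(\lambda^{(n)})$. For $k\le K_0$, take $u_k=v_k(\lambda^{(n)})$. Then $u_1\otimes\dots\otimes u_K$ is orthogonal to $V_K(T)$ but not to $V_K(\lambda^{(n)})$. This contradicts \eqref{eqspan}.
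\end{proof}

\begin{lemma}\label{lemtri}
Let $\Lambda'\subset\Lambda$ and $j\le n$. For $\lambda\in\Lambda$, put
$$\Gamma_j(\lambda)=\bigl\{\gamma\in\Lambda':Z(\gamma)\subset\{j\},\ Z(\gamma-\lambda)\subset\{j,n\}\bigr\}.$$
Let $X_j$ be the set of $\lambda\in\Lambda$ for which $v_j(\Gamma_j(\lambda))$ does not span $\bc^N$. Then
$$w_n(X_j)\le N^2w_j(\Lambda\setminus\Lambda').$$
\end{lemma}

\begin{proof}
Let $S=\{j,n\}$. For $u\in\bc^N$, let $\tilde u$ be the function $\omega\mapsto u_{\omega_j}$. Given $\lambda\in X_j$, choose a unit vector $u\perp v_j(\Gamma_j(\lambda))$. For every $\gamma\in\Lambda'$, either $\ip{\tilde u}{e_\gamma}=0$ or $C_\lambda^Se_\gamma=0$. Hence $C_\lambda^SP_{\Lambda'}\tilde u=0$. If $(u_a)$ is a fixed ONB of $\bc^N$, it follows that
$$w_n(\lambda)\le\|C^S_\lambda\tilde u\|^2\le\sum_a\|C^S_\lambda(I-P_{\Lambda'})\tilde u_a\|^2.$$
Sum over $\lambda$ using Lemma \ref{lempar}, and note that $\sum_a\|(I-P_{\Lambda'})\tilde u_a\|^2=w_j(\Lambda\setminus\Lambda')$.
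\end{proof}

\section{Sierpinski fractals}\label{sier}

We now apply the general results, first stating the classification in low dimensions and then the families from which it follows.

\begin{theorem}\label{thlow}
Let $p\ge2$ and $d\le9$. Then $\mu_{p,d}$ is spectral if and only if a $BH(d+1,p)$ exists. Explicitly:
\begin{center}
\begin{tabular}{c|l}
$d$ & $\mu_{p,d}$ is spectral exactly when $p$ is divisible by\\ \hline
$1,3,7$ & $2$\\
$2$ & $3$\\
$4$ & $5$\\
$5$ & $3$ or $4$\\
$6$ & $6$ or $7$\\
$8$ & $3$ or $10$\\
$9$ & $4$, $5$ or $6$
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{thhigh}
Let $N=d+1$.
\begin{enumerate}
\item[(i)] Suppose that $N>2$, that $N\equiv p\equiv2\pmod4$, and that every odd prime divisor of $p$ exceeds $N/2$. Then $\mu_{p,d}$ is not spectral.
\item[(ii)] Suppose that $N=\ell+q$, where $\ell\in\{2,3\}$ and $q>\ell$ is prime, and that this is the unique way to write $N$ as a sum of prime divisors of $p$. Then $\mu_{p,d}$ is not spectral.
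\item[(iii)] Suppose that $p$ has exactly one prime divisor $\ell\le N$, and that $N<\ell^{3/2}$. Then $\mu_{p,d}$ is spectral if and only if a $BH(N,p)$ exists.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cortwo}
If $\mu_{2,d}$ is spectral, then $d=1$ or $d\equiv3\pmod4$. The converse holds for $d+1<2000$, and it holds for all $d$ if Hadamard's conjecture is true.
\end{corollary}

\begin{proof}
Odd $N$ is excluded by Theorem \ref{thfin}, and $N\equiv2\pmod 4$ with $N>2$ by Theorem \ref{thhigh}(i). For the converse, use Lemma \ref{lemsuf}. Real Hadamard matrices are known in all orders $4k<2000$; see \cite{EKLO26}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlow}]
A $BH(d+1,k)$ exists for every divisor $k$ listed in the table. Besides Fourier matrices and their tensor products, we need
$$BH(6,3),\ BH(6,4),\ BH(7,6),\ BH(9,10),\ BH(10,4),\ BH(10,5),\ BH(10,6),$$
all of which appear in \cite{LOS20}. By Lemma \ref{lemsuf}, it remains to prove non-spectrality for the unlisted $p$.

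By Theorem \ref{thfin}, we may assume that $N\in W(p)$. This leaves the following cases.
\begin{itemize}
\item $N=6$, with $p\equiv2\pmod4$ and $3\nmid p$.
\item $N=10$, with $p\equiv2\pmod4$ and $\gcd(p,15)=1$.
\item $N=5,7,8,9,10$, where the unique representation by prime divisors of $p$ is $2+3$, $2+5$, $3+5$, $2+7$, $3+7$, respectively.
\end{itemize}
The first two cases fall under Theorem \ref{thhigh}(i), and the last under (ii).
\end{proof}

We turn to Theorem \ref{thhigh}. In (iii) we may assume that $N=\ell M$, since otherwise $N\notin W(p)$. Then $M^2<\ell$.

\begin{lemma}\label{lemcyc}
In each case of Theorem \ref{thhigh}, the pair $(p,d)$ is rigid. Every vanishing sum of $N$ elements of $U_p$ splits into $2$-cycles in case \textup{(i)}, into one $\ell$-cycle and one $q$-cycle in case \textup{(ii)}, and into $\ell$-cycles in case \textup{(iii)}.
\end{lemma}

\begin{proof}
Suppose that there is a minimal vanishing sum with at most $N$ terms which is not a prime cycle. By Lemma \ref{lemll},
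$$N\ge(p_1-1)(p_2-1)+p_3-1.$$
This is false in (i) and (iii). In (ii), it gives $N\ge(p_1-1)(p_2-1)$, so $N$ is a sum of copies of $p_1$ and $p_2$. Hence $(p_1,p_2)=(\ell,q)$ and $p_3\ge q+2$, and the inequality is again false. So all our sums split into prime cycles. In (i), at most one odd cycle fits, and then none occurs because $N$ is even. The other two cases are immediate.

Now let $\pi$ have all block sizes in $W(p)$. We may assume that it has at least two blocks. In (ii), the sizes are $\ell$ and $q$, and these are unequal. So $m$ has no zero on $E_\pi$.

In (i) all the sizes are even, and in (iii) they are multiples of $\ell$. Thus $\pi$ refines to a partition into $N'$ equal blocks, where $N'=N/2$ or $N'=M$. An orthogonal set in $E_\pi$ then gives an orthogonal set for $\mu_{p,N'-1}$. Since $N'\notin W(p)$, this set is finite by Theorem \ref{thfin}.
\end{proof}

In the three proofs below, we suppose that $\Lambda\ni0$ is a spectrum and put $\Lambda_0=\Lambda\cap\bz^d$. By Theorem \ref{thint}, $\varepsilon_n=w_n(\Lambda\setminus\Lambda_0)\to0$. For $x\in\bz^d$, all coordinates of $v_k(x)$ lie in $U_p$.

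\begin{proof}[Proof of Theorem \ref{thhigh}\textup{(i)}]
Let $\mathcal A$ be the set of unimodular vectors whose coordinates split into pairs $z,-z$. Let $\mathcal P$ be the set of those whose coordinates split into pairs $z,z$. By Lemma \ref{lemcyc}, if $x\in\bz^d$ and $n\in Z(x)$, then $v_n(x)\in\mathcal A$. As $p$ is even, $v_k(x)\in\mathcal P$ for all $k<n$.

\emph{Step 1: a parity obstruction.} We claim that $u^p\ne\one$ whenever $u\in\mathcal P\cap\mathcal A\mathcal P$. Suppose that $u=yu'$, with $y\in\mathcal A$, $u,u'\in\mathcal P$ and $u^p=\one$. After raising everything to the odd power $p/2$, we may assume that $u$ has entries $\pm1$. Then $\prod_ju_j=1$, because $u\in\mathcal P$.

On the other hand, $y^2=(u')^{-2}$. A level set $\{j:y_j^2=c\}$ is therefore a union of pairs for $y$, and also a union of pairs for $u'$. If it has $2s$ elements, the product of $u$ over it is $(-c)^sc^{-s}=(-1)^s$. Hence $\prod_ju_j=(-1)^{N/2}=-1$. This proves the claim. By compactness, there is $0<\delta<1$ such that
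\begin{equation}\label{eqgap}
u\in\mathcal P\cap\mathcal A\mathcal P,\quad u_0=1\qquad\Longrightarrow\qquad|\ip{u^p}{\one}|^2\le1-\delta.
\end{equation}

\emph{Step 2: a Bessel bound.} Fix $n$ and a pairing of the coordinates. Consider the $\lambda\in\Lambda_0$ for which $v_n(\lambda)$ is antipodal along this pairing. For two of them and $k<n$, the coordinate sum of $v_k(\lambda-\lambda')$ is twice a sum of $N/2$ elements of $U_p$. It is nonzero, since $N/2\notin W(p)$. So their difference has a zero level at least $n$, and the functions $e_{\lambda/p^{n-1}}$ are orthonormal.

Apply Bessel's inequality to an ONB of $H_{\{1\}}$, and sum over the pairings. This gives a constant $C_N$, depending only on $N$, with
\begin{equation}\label{eqbes}
\sum_{\lambda\in\Lambda_0,\ n\in Z(\lambda)}\ \prod_{k>n}|m(\lambda/p^k)|^2\le C_N.
\end{equation}

\emph{Step 3: concentration on $p^{n-1}\bz^d$.} Fix $r\ge1$, let $n>r+1$, and apply Lemma \ref{lemtri} with $\Lambda'=\Lambda_0$. Let $\lambda\in\Lambda_0$ satisfy $Z(\lambda)=\{n\}$ and lie outside $X_{n-r},\dots,X_{n-1}$.

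Suppose that $v_j(\lambda)\ne\one$ for some $j$ with $n-r\le j<n$. Each nonzero $\gamma\in\Gamma_j(\lambda)$ has $v_j(\gamma)\perp\one$. These vectors cannot all be orthogonal to $v_j(\lambda)$ as well, since together with $\one$ they span $\bc^N$. So some $\gamma\in\Lambda_0$ has $Z(\gamma)=\{j\}$ and $Z(\lambda-\gamma)=\{n\}$. Therefore
$$v_j(\lambda)=v_j(\gamma)\,v_j(\lambda-\gamma)\in\mathcal P\cap\mathcal A\mathcal P.$$
By \eqref{eqgap}, $|m(\lambda/p^{j-1})|^2\le1-\delta$. In particular, $v_{j-1}(\lambda)\ne\one$.

If $\lambda\notin p^{n-1}\bz^d$, we can start with $j=n-1$ and repeat this argument $r$ times. It gives
$$w_n(\lambda)\le(1-\delta)^r\prod_{k>n}|m(\lambda/p^k)|^2.$$
Together with \eqref{eqbes} and Lemma \ref{lemtri}, this yields
$$w_n(\Lambda\setminus p^{n-1}\bz^d)\le\varepsilon_n+N^2\sum_{j=n-r}^{n-1}\varepsilon_j+C_N(1-\delta)^r .$$
Letting $n\to\infty$ and then $r\to\infty$, we see that the left side tends to $0$.

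\emph{Step 4: three orthogonal rows.} Apply Lemma \ref{lemtri} with $j=n$ and $\Lambda'=\Lambda\cap p^{n-1}\bz^d$. By \eqref{eqmass} and Step 3, for large $n$ there is $\lambda\in\Lambda'\setminus X_n$ with $Z(\lambda)=\{n\}$. Since $N>2$, the set $\Gamma_n(\lambda)$ contains some $\gamma\ne0,\lambda$.

The vectors $\one,v_n(\lambda),v_n(\gamma)$ consist of $p$-th roots of unity, and their pairwise quotients lie in $\mathcal A$. Their $(p/2)$-th powers are thus three mutually orthogonal vectors with entries $\pm1$. This forces $4\mid N$, a contradiction.
\end{proof}

Part (ii) rests on a statement about three rows. Related obstructions for Butson matrices of order $q+2$ appear in \cite{BBS09}.

\begin{lemma}\label{lemtwo}
Assume the hypotheses of Theorem \ref{thhigh}\textup{(ii)}, and let $y\in U_p^N$ be orthogonal to $\one$. Then $\one$, $y$, and the vectors in $U_p^N$ orthogonal to both do not span $\bc^N$.
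\end{lemma}

\begin{proof}
Let $y'\in U_p^N$ be orthogonal to $\one$ and $y$. Put $y_1=y$, $y_2=\overline{y'}$ and $y_3=y'\overline y$. Each $y_i$ has vanishing sum, and $y_1y_2y_3=\one$. By Lemma \ref{lemcyc}, $y_i$ is an $\ell$-cycle on some set $S_i$ and a $q$-cycle on its complement. We choose $S_1$ independently of $y'$.

Up to a scalar, write $y_i=e(f_i+g_i)$. Here $f_i$ takes values in the $\ell$-primary part of $\bq/\bz$, and $g_i$ in the part prime to $\ell$. Normalize so that $f_i=0$ off $S_i$ and $g_i=0$ on $S_i$. Then $f_i$ maps $S_i$ bijectively onto a coset of $\frac1\ell\bz/\bz$, and $g_i$ maps the complement bijectively onto a coset of $\frac1q\bz/\bz$. Both $\sum f_i$ and $\sum g_i$ are constant.

Since $f_i$ is injective on $S_i$, at most one point of $S_i$ lies in neither of the other two sets. Thus $|S_1\cup S_2\cup S_3|\le(3\ell+3)/2<N$, and so $\sum f_i=0$. Write $\ell f_i=\alpha_i1_{S_i}$ and $qg_i=\beta_i(1-1_{S_i})$. Evaluating outside the union, we obtain
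\begin{equation}\label{eqab}
\sum_i\alpha_i1_{S_i}=0,\qquad\sum_i\beta_i1_{S_i}=0.
\end{equation}

\emph{Suppose that two of the sets equal $S$.} Then all three $f_i$ vanish off $S$, and all three $g_i$ are constant on $S$. Every permutation of $\bz/\ell\bz$ is affine for $\ell\le3$. So, after identifying $S$ with $\bz/\ell\bz$, all three $f_i$ are affine on $S$. None is constant on $S$, because each $f_i$ is nonzero and takes no nonzero value twice. Three nonzero slopes with sum zero force $\ell=3$ and equal slopes. Hence
\begin{equation}\label{eqratio}
y_2(a)/y_2(b)=y_1(a)/y_1(b)\qquad\text{for }a,b\text{ in the support of }f_1.
\end{equation}

\emph{Suppose that the sets are distinct.} In a nontrivial relation of the form \eqref{eqab}, all three coefficients are nonzero, since the sets are distinct. So no point lies in only one set. A point of $S_i\setminus S_{i'}$ shows that the $i$-th coefficient is the negative of the third one. Hence all three coefficients equal $\frac12$, and each point of the union lies in exactly two sets. This requires $\ell=2$.

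It follows that all $\beta_i$ vanish, since their orders are prime to $\ell$. Thus each $g_i$ takes values in $\frac1q\bz/\bz$ and has sum zero. Since $q\nmid N$, the constant $\sum g_i$ is zero. So all three $g_i$ vanish at any point lying in two of the sets.

If $\ell=3$, the $\alpha_i$ also vanish. Regard each $f_i$ as a vector over $\bz/3\bz$, with one entry $1$, one entry $-1$, and all other entries zero. Then $f_i\cdot f_i=2$, and $\sum f_i=0$ gives $f_1\cdot f_2=2=f_1\cdot f_1$. Each point in the support of $f_1$ lies in $S_2$ or $S_3$, so the $g_i$ vanish there. Thus \eqref{eqratio} holds again.

If $\ell=2$, the $\alpha_i$ cannot all vanish, since three functions each equal to $\frac12$ at a single point and zero elsewhere cannot sum to zero. So $S_1=\{a,b\}$, and $S_2,S_3$ are $\{a,c\},\{b,c\}$ in some order. The point $c$ is determined by $y$, as the unique zero of $g_1$ outside $S_1$. On $\{a,b,c\}$ we have $g_2=0$, and $f_2$ is determined by $f_1$ and the choice of $S_2$. So the restriction of $y_2$ to $\{a,b,c\}$ has at most two possible directions.

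Consequently there is a nonzero vector $u$ orthogonal to every $y'$, supported on two points of $S_1$ if $\ell=3$, and on $\{a,b,c\}$ if $\ell=2$. Off this set, $y$ is not constant, so $u\notin\spn\{\one,y\}$. The vectors $y'$ therefore span at most $N-3$ dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thhigh}\textup{(ii)}]
Apply Lemma \ref{lemtri} with $j=n$ and $\Lambda'=\Lambda_0$. By Lemma \ref{lemtwo}, every $\lambda\in\Lambda_0$ with $Z(\lambda)=\{n\}$ belongs to $X_n$. So \eqref{eqmass} gives $N-1-\varepsilon_n\le N^2\varepsilon_n$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thhigh}\textup{(iii)}]
One direction is Lemma \ref{lemsuf}. For the other, let $\lambda,\gamma\in\Lambda_0$, and write $\lambda\sim_n\gamma$ if $Z(\lambda-\gamma)$ contains no level $k\le n$. In that case either $\lambda=\gamma$, or $v_k(\lambda-\gamma)$ splits into $M$ cycles of length $\ell$ for some $k>n$. Either way, $v_k(\lambda-\gamma)$ has at most $M$ distinct coordinates for each $k\le n$. A product of two such vectors has at most $M^2<\ell$ distinct coordinates, so its sum cannot vanish. Hence $\sim_n$ is an equivalence relation.

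Let $D_n$ be the $\sim_n$-class of $0$. The set $D_{n-1}$ splits into $\sim_n$-classes, whose images under $v_n$ are mutually orthogonal. Within one class, the functions $e_{\lambda/p^n}$ are orthonormal, and $w_n(\lambda)\le|\ip{1}{e_{\lambda/p^n}}|^2$. By Bessel's inequality, each class has weight at most $1$.

On the other hand, $w_n(D_{n-1})=w_n(\Lambda_0)=N-\varepsilon_n$. So for large $n$ there are exactly $N$ classes, and the image of each spans a line. For the class of $0$, this says that $D_n\subset p^n\bz^d$. Now choose one point from each of the $N$ classes into which $\sim_{n+1}$ splits $D_n$. Their images under $v_{n+1}$ are the rows of a $BH(N,p)$.
\end{proof}

\begin{example}
Take $p=17$ and $d=50$. Since $51\in W(17)$, there are infinite orthogonal sets. The determinant $\Delta$ of a $BH(51,17)$ would satisfy $\Delta\overline\Delta=51^{51}$ in $\bz[e(1/17)]$. This is impossible, because $3$ remains prime in that ring and occurs to an odd power. (This is the familiar determinant obstruction; see \cite{Win00}.) By Theorem \ref{thhigh}(iii), $\mu_{17,50}$ is not spectral.
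\end{example}

\section{Concluding remarks}\label{conc}

Theorem \ref{thfin} settles the existence of infinite orthogonal families for all Sierpinski measures $\mu_{p,d}$. For bases, our results cover all $p$ when $d\le9$, together with the families of Theorem \ref{thhigh}. In all these cases spectrality is equivalent to the existence of a Butson matrix. We have neither a proof nor a counterexample in general.

\begin{problem}
Is it true, for all $p\ge2$ and $d\ge1$, that a $BH(d+1,p)$ exists whenever $\mu_{p,d}$ is spectral?
\end{problem}

For $p=2$, Corollary \ref{cortwo} shows that a counterexample would disprove Hadamard's conjecture. A concrete test is $(p,d)=(3,14)$. This pair is rigid by Theorem \ref{thfin}, and the determinant obstruction rules out a $BH(15,3)$. However, the transitivity argument used for Theorem \ref{thhigh}(iii) does not apply to it.

\end{document}
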